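\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The exact Saito determinant]{The Exact Saito Determinant on All Extended Affine Weyl Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

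\begin{abstract}
We give a closed formula for the determinant of the Saito metric of a Dubrovin--Zhang Frobenius manifold on an arbitrary intersection of affine mirrors. It determines the exponent of every root, the exponential prefactor, and the constant together with its phase. This sharpens a theorem of Brini--van Gemst, which gives a factorisation up to units on the strata through the origin. The order of vanishing along each component of the zero divisor is a Coxeter number. The proof is uniform in the stratum and requires no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\RR$ be a reduced irreducible root system of rank $l$ in a Euclidean space $V$, with inner product normalised as in \cite{DZ}, and put $\fh=V\otimes\bbC$. We identify vectors with linear forms. We write $\RR_+$ for the positive roots, $\alpha_1,\dots,\alpha_l$ for the simple roots, $-\alpha_0$ for the highest root, $\omega_j$ for the fundamental weights, $Q^\vee$ for the coroot lattice, $\cW$ for the Weyl group and $h$ for the Coxeter number.

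Following Dubrovin--Zhang \cite{DZ}, we mark a node $k\in\{1,\dots,l\}$. It is arbitrary in type $A$, it is the trivalent node in types $D$ and $E$, and otherwise it is the long root of the multiple bond. Set $d_j=(\omega_j,\omega_k)$ and, for $(x,s)\in\fh\oplus\bbC$,
\[
Y_j=\sum_{\mu\in\cW\omega_j}\re^{\mu(x)},\qquad y_j=\re^{d_js}\,Y_j\quad(1\le j\le l),\qquad y_{l+1}=s .
\]
The map $\pi=(y_1,\dots,y_{l+1}):\fh\oplus\bbC\to\cM=\bbC^{l+1}$ is the quotient by the affine Weyl group $\widehat\cW=\cW\ltimes2\pi\ri Q^\vee$. The extended affine Weyl group has one more generator, which shifts $y_{l+1}$ by $2\pi\ri$ and will play no role. Let
\[
\gamma=-(dx,dx)+d_k\,ds^2,\qquad \gamma^{ij}=\gamma^{-1}(dy_i,dy_j),\qquad \eta^{ij}=\frac{\partial\gamma^{ij}}{\partial y_k}.
\]
We shall use the following results of \cite[\S2]{DZ}. The $\gamma^{ij}$ are polynomials in $y_1,\dots,y_l,\re^s$, and $\det(\eta^{ij})$ is a non-zero constant. The \emph{Saito metric} $\eta=(\eta^{ij})^{-1}$ is the flat metric of a Frobenius structure on $\cM$ with unit $e=\partial/\partial y_k$, Euler field $E=\pi_*(d_k^{-1}\partial_s)$ and intersection form $(\gamma^{ij})$.

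For a linear form $\nu$ we put $\se_\nu=2\sinh\frac12\nu(x)$. A \emph{unit} is a non-zero constant times the exponential of a linear form, and $\equiv$ denotes equality up to a unit.

\subsection{The Saito determinant on affine strata}

The \emph{mirrors} are the hyperplanes $\beta(x)=2\pi\ri n$ of $\fh\oplus\bbC$, with $\beta\in\RR$ and $n\in\bbZ$. A \emph{stratum} $D$ is a non-empty intersection of mirrors, or the whole space. Let $\eta_D$ and $\gamma_D$ be the restrictions of $\pi^*\eta$ and $\gamma$ to $D$, and let
\[
\Theta_D=\frac{\det\eta_D}{\det\gamma_D}.
\]
This is the Saito determinant of $D$ in linear coordinates, normalised so as not to depend on their choice.

For a finite Coxeter group, Antoniou--Feigin--Strachan \cite{AFS} proved that the analogous determinant is a product of linear forms whose multiplicities are Coxeter numbers. In the present setting, Brini--van Gemst \cite[Thm.~A]{BvG} proved that if $D$ passes through the origin, then $\det\eta_D\equiv\prod_\beta\se_{\beta|_D}^{\,n_{\beta,D}}$ for some integers $n_{\beta,D}\ge0$. They obtain the exponents from superpotentials in the classical types. In the exceptional types they use Jacobian minors in low codimension and a computer in the remaining cases. Their theorem leaves out the strata which are not conjugate to one through the origin, and it gives no general expression for the exponents or for the unit. We shall determine $\Theta_D$ exactly, for every $D$.

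Write $x=\ri\theta$, and put $a_j=\alpha_j(\theta)$ for $1\le j\le l$ and $a_0=2\pi+\alpha_0(\theta)$. The faces of the fundamental alcove are
\[
F_S=\{\theta\in V:\ a_j=0\text{ for }j\in S,\ \ a_j>0\text{ for }j\notin S\},\qquad S\subsetneq\{0,\dots,l\}.
\]
Every stratum is $\widehat\cW$-conjugate to some $D_S=\{a_j=0,\ j\in S\}$, so it is enough to consider these. Let $\RR_S$ be the root system with base $\{\alpha_j\}_{j\in S}$, and let $\cW_S$ be its Weyl group. For $\beta\in\RR$, let $\beta_S$ be the orthogonal projection of $\beta$ to $\RR_S^\perp$, and put
\[
n_S(\beta)=\frac{2(\beta_S,\beta_S)}{(\beta,\beta)} .
\]

The constant involves the following invariant. If $W$ is an irreducible finite Coxeter group of rank $r$, with Coxeter element $c$ of order $h_W$, set
\begin{equation}\label{eq:K}
K(W)=\prod_{j=1}^{h_W-1}\Big(2\sin\frac{\pi j}{h_W}\Big)^{r-\tr c^j},
\end{equation}
and extend $K$ multiplicatively to reducible groups. For a Weyl group one can write $\det(t-c)=\prod_{m|h_W}(t^m-1)^{\epsilon_m}$. Then $\tr c^j=\sum_{m|j}m\epsilon_m$, and the identity $\prod_{j=1}^{n-1}2\sin(\pi j/n)=n$ gives $K(W)=\prod_m m^{m\epsilon_m}$. The values are:
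\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
A_n&B_n,\,C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
(n+1)^{n+1}&(4n)^n&4^n(n-1)^{n-1}&2^{12}3^9&2^{14}3^{15}&2^{16}3^{12}5^{10}&2^{12}3^6&2^43^3\\ \hline
\end{array}
\]

Finally, let $S_k=\{1,\dots,l\}\setminus\{k\}$. For $1\le j\le l$ let $\ell_j$ be the distance from $j$ to $k$ in the finite Dynkin diagram, and put
\[
\varepsilon_j=\ri^{h}(-1)^{\ell_j},\qquad \varepsilon_0=1,\qquad \ell_0=0 .
\]
If $\RR\ne A_l$, put $\chi_0=\dots=\chi_l=0$. If $\RR=A_l$, use the coordinates $v_1,\dots,v_h$ on $\fh$ with $\sum v_i=0$ and $\alpha_j(x)=v_j-v_{j+1}$, and put
\[
\chi_j=\frac{2k-h}{4}\,(v_j+v_{j+1}),\qquad 0\le j\le l,\qquad v_0:=v_h .
\]

\begin{mainthm}\label{thm:A}
Let $\RR$ be of any Dynkin type and let $S\subsetneq\{0,\dots,l\}$. For $x=\ri\theta$ with $\theta\in F_S$,
\begin{equation}\label{eq:main}
\Theta_{D_S}=\frac{K(\cW_S)}{K(\cW_{S_k})}\;\prod_{j\notin S}\Big(\varepsilon_j\,\re^{d_ks+\chi_j(x)}\Big)\prod_{\beta\in\RR_+\setminus\RR_S}\Big(2\sin\frac{\beta(\theta)}2\Big)^{n_S(\beta)} .
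\end{equation}
\end{mainthm}

The sines in \eqref{eq:main} are positive, and the formula determines $\Theta_{D_S}$ on all of $D_S$ by analytic continuation. The exponents become integers once equal factors are collected. For $D=D_S$, let $\Psi_D$ be the set of non-constant functions $\re^{\beta}|_D$, $\beta\in\RR$. For $\psi\in\Psi_D$, let $n_\psi$ be the sum of $n_S(\beta)$ over the roots with $\re^\beta|_D=\psi$.

\begin{cor}\label{cor:int}
The $n_\psi$ are positive integers. If $\psi$ runs over $\Psi_D$ modulo inversion, then
\[
\det\eta_D\equiv\prod_\psi(1-\psi)^{n_\psi},\qquad \sum_\psi n_\psi=h\,(l-|S|).
\]
If $0\notin S$, let $\nu$ run over the distinct non-zero restrictions to $D$ of positive roots, and write $n_\nu$ for $n_{\re^\nu}$. Then
\begin{equation}\label{eq:linear}
\Theta_D=\frac{K(\cW_S)}{K(\cW_{S_k})}\;\prod_{j\notin S}\Big((-1)^{\ell_j}\re^{d_ks+\chi_j(x)}\Big)\prod_\nu\se_\nu^{\,n_\nu}.
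\end{equation}
\end{cor}

It is observed in \cite{BvG} that the exponents are in general not Coxeter numbers. These reappear when one passes to the irreducible components of the divisor. Let $L\subset D$ be strata with $\dim L=\dim D-1$, and let $\RR_L=\{\beta\in\RR:\re^\beta|_L=1\}$. The normal to $L$ in $D$ lies in the span of a single irreducible component of $\RR_L$. Let $h_{L,D}$ be the Coxeter number of that component.

\begin{mainthm}\label{thm:B}
For every stratum $D$, the divisor of $\det\eta_D$ is $\sum_L h_{L,D}\,[L]$, where $L$ runs over the strata of codimension one in $D$.
\end{mainthm}

\begin{rmk}
For $S=\{1,\dots,l\}\setminus\{I\}$, the computations of \cite[\S3.5]{BvG} produce partitions of $h$, and the authors ask for their origin. Let $\omega_I^\vee$ be the fundamental coweight. By Corollary~\ref{cor:int} the parts are
\[
n_{j\alpha_I}=\frac{j^2}{(\omega_I^\vee,\omega_I^\vee)}\sum_{\beta\,:\,(\beta,\omega_I^\vee)=j}\frac{2}{(\beta,\beta)},\qquad j\ge1 .
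\]
At the trivalent node of $E_8$ we have $(\omega_I^\vee,\omega_I^\vee)=30$, and there are $30,30,20,15,6,5$ roots at the levels $j=1,\dots,6$. This gives the exponents $1,4,6,8,5,6$ found in \cite{BvG}. When $\re^{\alpha_I}$ is a root of unity of order $1,\dots,6$, the determinant vanishes to order $30,18,12,8,5,6$. These are the Coxeter numbers of the components $E_8,E_7,E_6,A_7,A_4,A_5$ in Theorem~\ref{thm:B}.
\end{rmk}

\begin{rmk}
For $\RR=F_4$ and $S=\{2,3,4\}$, formula \eqref{eq:linear} reads $\Theta_D=-\frac{1728}{108}\re^{12s}\se_{\alpha_1}^{10}\se_{2\alpha_1}^2$. In the coordinates $(\alpha_1(x),s)$ we have $\det\gamma_D=-12$. The metric used in \cite[\S3.5.1]{BvG} is $6\eta$, so we recover the constant $36\cdot12\cdot16=6912$ computed there.
\end{rmk}

Our proof starts from the fact that $\Theta_D$ is a derivative of the discriminant along $e$. The transversality of $e$ to the discriminant which underlies this goes back to Saito \cite{Sai}. See Hertling \cite{Her} for F-manifolds, and Bessis \cite{Bes} and Douvropoulos \cite{Dou} for the multiplicity of the discriminant of a finite reflection group. The interpretation of $\Theta_D$ as a determinant of multiplication by $E$ appears in \cite{AFS}.

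In Section~\ref{sec:local} we prove Theorem~\ref{thm:B} by a local argument, and we obtain $K(W)$ from a calculation in the Coxeter plane. In Section~\ref{sec:affine} we prove Theorem~\ref{thm:A}. The Dynkin type enters only through the forms $\chi_j$ and the phase attached to the affine node. Section~\ref{sec:further} gives an exact formula for the non-canonical markings of \cite{DSZZ}, and an elliptic analogue which holds up to a function of the modulus.

\section{Local theory}\label{sec:local}

\subsection{Preliminaries}\label{sec:prelim}

Let $W$ be an irreducible finite Coxeter group of rank $r$, with root system $\Phi$ and Coxeter number $h_W$. For non-zero real vectors put
\[
m(v,\beta)=\frac{2(v,\beta)^2}{(v,v)(\beta,\beta)} .
\]
A $W$-invariant quadratic form is a multiple of the Euclidean one. Taking traces and using $|\Phi|=rh_W$, we get the classical identity
\begin{equation}\label{eq:schur}
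\sum_{\beta\in\Phi_+}m(v,\beta)=h_W\qquad(0\ne v\in\operatorname{span}\Phi).
\end{equation}
Let $p_1,\dots,p_r$ be basic invariants, with $p_r$ the unique one of maximal degree $h_W$, and put $\partial=\partial/\partial p_r$. The discriminant $\delta_W=\prod_{\beta\in\Phi_+}\beta^2$ has degree $rh_W$, so
\begin{equation}\label{eq:cone}
\delta_W=A\,p_r^{\,r}+(\text{monomials with more than $r$ factors } p_i).
\end{equation}
It is well known that $A\ne0$; see also \eqref{eq:AB} below. The orbit space of $W$ is a Frobenius manifold with unit $\partial$, whose intersection form is induced by the Euclidean metric \cite[Lecture~4]{Dub}.

\subsection{The multiplicity of the discriminant}

Let $M$ be any Frobenius manifold, with unit $e$, Euler field $E$ and flat metric $\eta$. Write $C_X=X\circ$, $U=C_E$ and $\delta=\det U$. The intersection form is $U\eta^{-1}$. The symmetry of $\nabla\circ$ and the relation $\mathcal L_E\circ=\circ$ give
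\begin{equation}\label{eq:dU}
\nabla_XU=C_X+[\nabla E,C_X].
\end{equation}

\begin{lem}\label{lem:mult}
Suppose that $0$ is an eigenvalue of $U(p)$ of algebraic multiplicity $r\ge0$. Then $\delta$ has multiplicity $r$ at $p$, and $\frac1{r!}(e^r\delta)(p)$ is the product of the non-zero eigenvalues of $U(p)$.
\end{lem}

\begin{proof}
Work in flat coordinates. By \eqref{eq:dU}, $U(p+te)=U(p)+t$. This gives the second claim, and shows that the multiplicity is at most $r$.

Along any line $p+tX$ the eigenvalues are convergent Puiseux series in $t$. On a small slit disc, the distinct eigenvalues and their spectral projectors are holomorphic. Let $u(t)$ be one of them, with projector $P(t)$ of rank $n$, so that $nu=\tr(PU)$. We have $\tr(P'U)=0$, because $P'=PP'(1-P)+(1-P)P'P$. Since $P$ is a polynomial in $U$, it commutes with $C_X$, and \eqref{eq:dU} gives
\[
nu'=\tr(PU')=\tr(PC_X).
\]
Thus $u'$ is an average of eigenvalues of $C_X$, and is bounded. Each of the $r$ eigenvalues which vanish at $t=0$ is therefore $O(t)$. Hence $\delta(p+tX)=O(t^r)$ for all $X$.
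\end{proof}

\begin{defn}
Let $\Omega\subset\bbC^{\dim M}$ be open, with a constant non-degenerate metric $\gamma$. A holomorphic map $\pi:\Omega\to M$ is a \emph{Coxeter chart} if it pushes $\gamma^{-1}$ forward to the intersection form, and if the following holds at each $z\in\Omega$. There is an orthogonal decomposition $T_z\Omega=V_0\oplus V_1\oplus\dots\oplus V_q$ in which each $V_a$, $a\ge1$, is the complexified reflection representation of an irreducible finite Coxeter group $W_a$ of isometries. The germ of $\pi$ at $z$ is the quotient by $W_1\times\dots\times W_q$, acting with centre $z$.
\end{defn}

The map $\pi:\fh\oplus\bbC\to\cM$ is a Coxeter chart, since the stabilisers in $\widehat\cW$ are finite reflection groups. In any Coxeter chart the strata are, locally, the intersections of mirrors, and $\Theta_D$ and $h_{L,D}$ are defined as before.

Fix $z$, and give the objects of Section~\ref{sec:prelim} attached to $W_a$ an index $a$. Linear coordinates on $V_0$ together with the invariants $p_{a,i}$ form a coordinate system on $M$ near $\pi(z)$. Up to a non-vanishing factor, $\delta$ is the squared Jacobian of $\pi$. We may therefore write
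\[
\delta=\delta'\prod_{a=1}^q\delta_{W_a},\qquad \delta'(z)\neq0,\qquad\text{and put}\qquad b_a=e(p_{a,r_a}).
\]

\begin{prop}\label{prop:local}
Let $D=z+V_0$ be the smallest stratum through $z$, and let $r=\sum_a r_a$ be its codimension. Then, at $z$,
\begin{equation}\label{eq:local}
\Theta_D=\frac{1}{r!}\,e^r\delta=\delta'\prod_{a=1}^qA_a\,b_a^{\,r_a}\ne0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:cone}, $\delta$ has multiplicity $r$ at $\pi(z)$, with leading term $\delta'(z)\prod_aA_a\,p_{a,r_a}^{\,r_a}$. This proves the second equality. By Lemma~\ref{lem:mult}, exactly $r$ eigenvalues of $U$ vanish, and $\frac1{r!}e^r\delta$ is the product of the others.

Put $T=d\pi_z$. The operators $U=T\gamma^{-1}T^{\mathsf T}\eta$ and $\widetilde U=\gamma^{-1}T^{\mathsf T}\eta\,T=\gamma^{-1}\pi^*\eta$ have the same characteristic polynomial. The second one is $\gamma$-symmetric and vanishes on $V_1\oplus\dots\oplus V_q$, so it preserves $V_0$. The product of its non-zero eigenvalues is thus $\det(\widetilde U|_{V_0})=\Theta_D(z)$.
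\end{proof}

\begin{thm}\label{thm:divisor}
For every stratum $D$ of a Coxeter chart, the divisor of $\Theta_D$ is $\sum_Lh_{L,D}[L]$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:local}, $\Theta_D$ has no zeros outside the smaller strata. Let $z$ be a generic point of a stratum $L$ of codimension one in $D$. Near $z$ we have $L=z+V_0$ and, after relabelling, $D=L+\bbC v$ with $v\in V_1$.

At the image of $z+\epsilon v$, $\epsilon\neq0$, the function $\delta_{W_1}$ has multiplicity $r_1-1$, and each other $\delta_{W_a}$ has multiplicity $r_a$. The first equality in \eqref{eq:local}, applied at that point, gives
\[
\Theta_D(z+\epsilon v)=\frac{\delta'\prod_{a\ge2}A_ab_a^{\,r_a}}{(r_1-1)!}\sum_{i_1,\dots,i_{r_1-1}}e(p_{1,i_1})\cdots e(p_{1,i_{r_1-1}})\,\frac{\partial^{\,r_1-1}\delta_{W_1}}{\partial p_{1,i_1}\cdots\partial p_{1,i_{r_1-1}}}(\epsilon v).
\]
The derivative in the sum is homogeneous in $\epsilon$ of degree $r_1h_{W_1}-\sum_n\deg p_{1,i_n}\ge h_{W_1}$. Equality holds only if all indices equal $r_1$, and the corresponding term is
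\[
b_1^{\,r_1-1}\,\epsilon^{h_{W_1}}\,(\partial_1^{\,r_1-1}\delta_{W_1})(v).
\]
All $b_a(z)$ are non-zero by \eqref{eq:local}. The last factor is also non-zero, by \eqref{eq:local} for the Frobenius manifold $V_1/W_1$ at the point $v$. So the order of vanishing is $h_{W_1}=h_{L,D}$.
\end{proof}

\begin{cor}
Theorem~\ref{thm:B} holds.
\end{cor}

For the orbit space of a finite Coxeter group, Theorem~\ref{thm:divisor} is the theorem of \cite{AFS}.

\subsection{The Coxeter plane}

We return to the notation of Section~\ref{sec:prelim}, and let $\Sigma\subset\Phi_+$ be the set of simple roots. For $\alpha\in\Sigma$ define, on the open wall $\{\alpha=0\}$ of the fundamental chamber,
\[
\rho_\alpha=\partial(\alpha^2)\prod_{\beta\in\Phi_+\setminus\{\alpha\}}\beta^{\,m(\alpha,\beta)} .
\]
Note that $\partial(\alpha^2)$ is holomorphic near any point whose stabiliser fixes the function $\alpha^2$. The hypothesis of the next lemma will be verified where we apply it.

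\begin{lem}\label{lem:plane}
Suppose that every $\rho_\alpha$ is constant. Then
\[
A=K(W)\prod_{\alpha\in\Sigma}\frac{\rho_\alpha}{4}.
\]
If $r=2$ and $\Sigma=\{\alpha,\alpha'\}$, then also $\rho_\alpha=-\rho_{\alpha'}$.
\end{lem}

\begin{proof}
In this proof we write $h$ for $h_W$. Both claims are unaffected by rescaling $p_r$. If $r=1$, take $p_1=\alpha^2$; then $A=\rho_\alpha=1$ and $K(W)=4$.

Let $r\ge2$. We use the standard description of the Coxeter plane \cite{Ste}, \cite[Ch.~V, \S6.2]{Bou}. Split $\Sigma=\Sigma_0\sqcup\Sigma_1$ into two sets of mutually orthogonal roots. Let $w_i$ be the product of the reflections in $\Sigma_i$, and put $c=w_1w_0$. The dihedral group $G=\langle w_0,w_1\rangle$ of order $2h$ acts faithfully on a real plane with polar coordinates $(\varrho,\phi)$. The sector $0<\phi<\pi/h$ lies in the fundamental chamber. Each positive root vanishes on exactly one of the lines $\phi=j\pi/h$, and the sets $\Sigma_j=\Sigma_{j+h}$ of positive roots vanishing on these lines agree with $\Sigma_0,\Sigma_1$ for $j=0,1$.

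The element $c$ rotates the plane by $2\pi/h$ and takes $\Sigma_j$ to $\Sigma_{j+2}$ up to signs. If $w_j\in G$ is the product of the reflections in $\Sigma_j$, then
\begin{equation}\label{eq:dihedral}
w_{i+j}w_i=c^j,\qquad \tr w_j+\tr w_{j+1}=2r-2|\Sigma_j|-2|\Sigma_{j+1}|=0 .
\end{equation}
On the unit circle, a root $\beta\in\Sigma_j$ equals $\pm2\kappa_\beta\sin(\phi-j\pi/h)$. Here $\kappa_\beta>0$ depends only on the $G$-orbit of $\pm\beta$. Put $B=\prod_{\beta\in\Phi_+}\kappa_\beta^2$.

The $G$-invariants on the plane are generated by $\varrho^2$ and $\varrho^h\cos h\phi$. Hence $p_1,\dots,p_{r-1}$ are constant on the unit circle. The invariant $p_r$ is not constant there, because the circle meets the open chamber. After rescaling, $p_r=-2\cos h\phi+\mathrm{const}$ on the circle. It follows that $\partial$ is tangent to the circle, and that on the circle
\[
\partial=\frac{1}{2h\sin h\phi}\,\frac{d}{d\phi},\qquad
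\delta_W=B\,(2-2\cos h\phi)^{|\Sigma_0|}(2+2\cos h\phi)^{|\Sigma_1|}.
\]
(For odd $h$, the second formula uses $|\Sigma_0|=|\Sigma_1|$.) Reading off the coefficient of $p_r^{\,r}$, we find
\begin{equation}\label{eq:AB}
A=(-1)^{|\Sigma_1|}B .
\end{equation}

Let $\alpha\in\Sigma_i$ with $i\in\{0,1\}$. The point $\phi=i\pi/h$ of the circle lies in the closure of the wall of $\alpha$. The function $\rho_\alpha$ extends continuously to it, since the other roots of $\Sigma_i$ are orthogonal to $\alpha$. At that point $\partial(\alpha^2)=(-1)^i\,4\kappa_\alpha^2/h^2$, so
\begin{equation}\label{eq:rho}
\frac{\rho_\alpha}4=\frac{(-1)^i}{h^2}\prod_{\beta\in\Phi_+}\kappa_\beta^{\,m(\alpha,\beta)}\;\prod_{j=1}^{h-1}\prod_{\beta\in\Sigma_{i+j}}\Big(2\sin\frac{\pi j}h\Big)^{m(\alpha,\beta)} .
\end{equation}
If $r=2$, then $G=W$, so the sum of $m(\alpha,\beta)$ over a $G$-orbit of mirrors does not depend on $\alpha$. Also $m(\alpha,\beta)=2\cos^2(\pi j/h)$ for $\beta\in\Sigma_{i+j}$. This gives $\rho_\alpha=-\rho_{\alpha'}$.

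For general $r$, multiply \eqref{eq:rho} over $\alpha\in\Sigma$. Let $O\subset\Phi_+$ correspond to a $G$-orbit of mirrors. The function $g(\alpha)=\sum_{\beta\in O}m(\alpha,\beta)$ is even and $G$-invariant. By \eqref{eq:schur},
\[
h\sum_{\alpha\in\Sigma}g(\alpha)=\sum_{j=0}^{2h-1}\sum_{\alpha\in\Sigma_j}g(\alpha)=2\sum_{\alpha\in\Phi_+}g(\alpha)=2h|O| .
\]
The factors $\kappa_\beta$ therefore multiply to $B$.

The orthogonal projection onto the span of $\Sigma_j$ is $\Pi_j=\frac12(1-w_j)$. By \eqref{eq:dihedral}, the total exponent of the $j$-th sine is
\[
2\tr(\Pi_0\Pi_j)+2\tr(\Pi_1\Pi_{j+1})=r+\tr c^j .
\]
Since $h=\prod_{j=1}^{h-1}2\sin(\pi j/h)$, we conclude from \eqref{eq:K} and \eqref{eq:AB} that
\[
\prod_{\alpha\in\Sigma}\frac{\rho_\alpha}4=(-1)^{|\Sigma_1|}B\,h^{-2r}\prod_{j=1}^{h-1}\Big(2\sin\frac{\pi j}h\Big)^{r+\tr c^j}=\frac{A}{K(W)} .\qedhere
\]
\end{proof}

\section{Affine strata}\label{sec:affine}

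\subsection{Preliminaries}

Put $\sigma_\beta=|2\sin\frac12\beta(\theta)|$ for $\theta\in V$. Then $\sigma_\beta^2=2-\re^{\beta(x)}-\re^{-\beta(x)}$, and $\se_\beta=\ri\sigma_\beta$ on the closed alcove if $\beta\in\RR_+$.

In the coordinates $(Y_1,\dots,Y_l,s)$ we have $e=\re^{-d_ks}\partial/\partial Y_k$. Since $\eta^{-1}=\mathcal L_e\gamma^{-1}$, the components of $\pi^*\eta$ are $\re^{d_ks}$ times functions of $x$. These functions are Fourier polynomials, because the $\eta_{ij}$ are polynomials in $y_1,\dots,y_l,\re^s$. The Jacobian of $Y_1,\dots,Y_l$ is proportional to the Weyl denominator \cite[(2.2)]{DZ}, so
\begin{equation}\label{eq:delta}
\delta=C\,\re^{(l+1)d_ks}\prod_{\beta\in\RR_+}\sigma_\beta^2
\end{equation}
for a constant $C\neq0$.

\begin{lem}\label{lem:exp}
Let $D=D_S$.
\begin{enumerate}
\item Each $n_\psi$ is a positive integer, and $\sum_{\beta\in\RR_+}n_S(\beta)=h(l-|S|)$.
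\item If $L$ is a stratum of codimension one in $D$, then $\sum_{\beta\in\RR_+\cap\RR_L}n_S(\beta)=h_{L,D}$.
\item If $0\notin S$, the right-hand sides of \eqref{eq:main} and \eqref{eq:linear} agree on $F_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $X$ of roots with $\re^\beta|_D=\psi$ is $\cW_S$-stable, and its elements all have the same projection $\beta_S\ne0$. The vector $\sum_{\beta\in X}\beta^\vee\in Q^\vee$ is fixed by $\cW_S$, so it equals its own projection $\sum_{\beta\in X}2\beta_S/(\beta,\beta)$. Its pairing with any root of $X$ is an integer, and this pairing is $n_\psi$. For the second claim, sum \eqref{eq:schur} over an orthonormal basis of $\RR_S^\perp$.

(2) Let $v\in V$ be normal to $L$ in $D$. For $\beta\in\RR_L$ the vector $\beta_S$ is a multiple of $v$, so $n_S(\beta)=m(v,\beta)$. Now apply \eqref{eq:schur} to the component of $\RR_L$ whose span contains $v$.

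(3) Roots with the same non-zero restriction have the same sign. By (1), $\prod_\nu\se_\nu^{n_\nu}=\ri^{h(l-|S|)}\prod_\beta\sigma_\beta^{n_S(\beta)}$. There are $l-|S|$ indices $j\notin S$ other than $0$, and each contributes a factor $\ri^h$ to $\prod_{j\notin S}\varepsilon_j$.
\end{proof}

In particular, Corollary~\ref{cor:int} follows from Theorem~\ref{thm:A}.

\subsection{Codimension one}

For $0\le j\le l$, define on the wall $F_{\{j\}}$
\begin{equation}\label{eq:f}
f_j=\re^{d_ks}\,e(a_j^2)\prod_{\beta\in\RR_+\setminus\{\pm\alpha_j\}}\sigma_\beta^{\,m(\alpha_j,\beta)} .
\end{equation}
This function does not depend on $s$.

\begin{prop}\label{prop:wall}
There are non-zero constants $c_j$ such that $f_j=c_j\,\re^{-\chi_j(x)}$. Moreover $c_k=4\,\ri^{-h}$.
\end{prop}

\begin{proof}
Let $D=D_{\{j\}}$. We have $\sigma_{\alpha_j}^2=a_j^2+O(a_j^4)$ and $n_{\{j\}}(\beta)=2-m(\alpha_j,\beta)$. Proposition~\ref{prop:local} and \eqref{eq:delta} give
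\begin{equation}\label{eq:codim1}
\Theta_D=e(\delta)=C\,\re^{ld_ks}f_j\prod_{\beta\in\RR_+\setminus\{\pm\alpha_j\}}\sigma_\beta^{\,n_{\{j\}}(\beta)} .
\end{equation}
A suitable power of $f_j$ thus extends to a ratio of Fourier polynomials on $D$, that is, to a rational function on an algebraic torus. By Theorem~\ref{thm:B} and Lemma~\ref{lem:exp}(2), it has no zeros or poles, so it is a monomial. Hence
\[
f_j=c_j\,\re^{\mu_j(x)}\qquad\text{with } c_j\ne0\text{ and }\mu_j\in V\cap\alpha_j^\perp .
\]

We compute $f_k$ at infinity. Let $x$ be real with $\alpha_k(x)=0$, and let $\alpha_i(x)\to+\infty$ for all $i\ne k$. Near $x$, coordinates on $\fh/\widehat\cW$ are given by $w=\alpha_k(x)^2$ and the $\omega_i(x)$, $i\neq k$. The form $\omega'=\omega_k-\frac12\alpha_k$ is a linear combination of these $\omega_i$. The only weights of $\cW\omega_i$ on the line $\omega_i+\bbZ\alpha_k$ are $\omega_i$ and, for $i=k$, also $\omega_k-\alpha_k$. Therefore
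\[
\log Y_i=\omega_i+o(1)\quad(i\ne k),\qquad \log Y_k=\omega'+\log\big(2\cosh\tfrac12\sqrt w\big)+o(1).
\]
The errors are holomorphic and tend to zero uniformly on polydiscs of fixed size, so their derivatives tend to zero as well. Inverting the Jacobian at $w=0$ gives $\partial w/\partial\log Y_k\to8$. Since $Y_k\sim2\re^{\omega_k(x)}$, we get $\re^{d_ks}e(w)\sim4\re^{-\omega_k(x)}$.

In \eqref{eq:f} with $j=k$, collect the roots with the same restriction $\nu$. The resulting exponents $m_\nu$ are integers by Lemma~\ref{lem:exp}(1), and their sum is $h-2$ by \eqref{eq:schur}. As $a_k^2=-w$ and $\sigma_\beta=\ri^{-1}\se_\beta$, the analytic continuation of $f_k$ is $\ri^{-h}\re^{d_ks}e(w)\prod_\nu\se_\nu^{m_\nu}$. Comparing asymptotics, we obtain
\begin{equation}\label{eq:muk}
c_k=4\,\ri^{-h},\qquad \mu_k=-\omega_k+\frac12\sum_{\beta\in\RR_+}m(\alpha_k,\beta)\,\beta\quad\text{on }\alpha_k^\perp .
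\end{equation}

It remains to show that $\mu_j=-\chi_j$. Suppose first that $\RR\ne A_l$. The marked node is fixed by all diagram automorphisms, so $x\mapsto-x$ fixes $Y_k$ and permutes the other $Y_i$. It therefore preserves $e$ and $\eta$. After composition with a translation in $2\pi\ri Q^\vee$, it acts on the mirror $\{a_j=0\}\subset\fh$ as a point reflection which preserves $\Theta_D$ and every $\sigma_\beta^2$. By \eqref{eq:codim1}, $\mu_j=0$.

Suppose now that $\RR=A_l$. There is nothing to prove if $l=1$, so let $l\geq 2$. On the mirror $v_k=v_{k+1}$ we have $\omega_k=\frac12\big(\sum_{i<k}v_i-\sum_{i>k+1}v_i\big)$, and \eqref{eq:muk} becomes
\[
\mu_k=-\omega_k+\frac12\sum_{i<k}(v_i-v_k)+\frac12\sum_{i>k+1}(v_k-v_i)=\Big(\frac h2-k\Big)v_k=-\chi_k .
\]
Some element of $\widehat\cW$ takes $D_{\{k\}}$ to $D_{\{j\}}$. Its linear part takes $\chi_k$ to $\chi_j$, and by \eqref{eq:codim1} it takes $\mu_k$ to $\mu_j$.
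\end{proof}

From now on $f_j$ denotes the function $c_j\re^{-\chi_j}$ on the closed wall.

\subsection{Higher codimension}

\begin{prop}\label{prop:face}
For every $S\subsetneq\{0,\dots,l\}$ we have, on $F_S$,
\begin{equation}\label{eq:face}
\Theta_{D_S}=C\,K(\cW_S)\,\re^{(l+1-|S|)d_ks}\prod_{j\in S}\frac{f_j}4\prod_{\beta\in\RR_+\setminus\RR_S}\sigma_\beta^{\,n_S(\beta)} .
\end{equation}
If $l\ge2$ and the nodes $i,j$ are adjacent in the affine Dynkin diagram, then $f_i=-f_j$ on $F_{\{i,j\}}$.
\end{prop}

\begin{proof}
Fix $\theta_0\in F_S$ and $z=(\ri\theta_0,s)$. The roots with $\sigma_\beta(\theta_0)=0$ are exactly those of $\RR_S$. The groups $W_a$ at $z$ are the Weyl groups of the connected components $J_a$ of $S$. They act on the variable $\xi=\theta-\theta_0$, and $a_j=\alpha_j(\xi)$ for $j\in S$. We take the $\alpha_j$, $j\in J_a$, as their simple roots.

Let $j\in J_a$. Choose $\xi$ in the real span of $\RR_S$ with $\alpha_j(\xi)=0$ and $\alpha_i(\xi)>0$ for $i\in S\setminus\{j\}$. Then $\theta_0+\epsilon\xi\in F_{\{j\}}$ for small $\epsilon>0$. The function $\partial(\alpha_j^2)/\partial p_{a,i}$ is homogeneous of degree $2-\deg p_{a,i}$, so at this point
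\[
e(a_j^2)=\sum_ie(p_{a,i})\,\frac{\partial(\alpha_j^2)}{\partial p_{a,i}}(\epsilon\xi)=\epsilon^{2-h_{W_a}}\Big(b_a(z)\,\partial_a(\alpha_j^2)(\xi)+O(\epsilon)\Big).
\]
For $\beta\in\RR_S$ we have $\sigma_\beta\sim\epsilon|\beta(\xi)|$. In \eqref{eq:f}, the roots of the other components of $\RR_S$ have exponent zero, and those of the component $J_a$ have total exponent $h_{W_a}-2$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:limit}
f_j(\theta_0)=\re^{d_ks}\,b_a(z)\,\rho_{\alpha_j}(\xi)\,G_j,\qquad G_j=\prod_{\beta\in\RR_+\setminus\RR_S}\sigma_\beta(\theta_0)^{m(\alpha_j,\beta)} .
\end{equation}
Since $b_a(z)\ne0$, the function $\rho_{\alpha_j}$ is constant. So Lemma~\ref{lem:plane} applies to $W_a$.

The number $\sigma_\beta(\theta_0)$ depends only on the $\cW_S$-orbit of $\pm\beta$. The quadratic form
\[
v\longmapsto\sum_{\beta\in\RR_+\setminus\RR_S}\frac{2(v,\beta)^2}{(\beta,\beta)}\log\sigma_\beta(\theta_0)
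\]
on $V_a$ is therefore $W_a$-invariant, and hence a multiple of $(v,v)$. Its value at $\alpha_j/|\alpha_j|$ is $\log G_j$. Thus $G_j$ is the same for all $j\in J_a$, and $\sum_{j\in J_a}\log G_j$ is the trace of the form. Summing over $a$ gives
\begin{equation}\label{eq:G}
\prod_{j\in S}G_j=\prod_{\beta\in\RR_+\setminus\RR_S}\sigma_\beta(\theta_0)^{2-n_S(\beta)} .
\end{equation}

If $S=\{i,j\}$ is connected, then $G_i=G_j$ and $\rho_{\alpha_i}=-\rho_{\alpha_j}$, so \eqref{eq:limit} gives $f_i=-f_j$. For general $S$, Proposition~\ref{prop:local}, \eqref{eq:delta} and Lemma~\ref{lem:plane} give
\[
\Theta_{D_S}(z)=C\,\re^{(l+1)d_ks}\prod_{\beta\in\RR_+\setminus\RR_S}\sigma_\beta(\theta_0)^2\;\cdot K(\cW_S)\prod_a\prod_{j\in J_a}\frac{b_a(z)\,\rho_{\alpha_j}}4 .
\]
Substituting \eqref{eq:limit} and \eqref{eq:G} yields \eqref{eq:face}.
\end{proof}

\subsection{The constants}

\begin{lem}\label{lem:signs}
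We have $c_j=4\varepsilon_j^{-1}$ for $0\le j\le l$.
\end{lem}

\begin{proof}
If $i,j\ge1$ are adjacent, then $\chi_i=\chi_j$ on $F_{\{i,j\}}$, so $c_i=-c_j$ by Proposition~\ref{prop:face}. Together with $c_k=4\ri^{-h}$, this proves the claim for $j\ge1$.

Let $\RR\ne A_l$. The same argument gives $c_0=4(-1)^{h/2+\ell}$, where $\ell$ is the distance from $0$ to $k$ in the affine diagram. For $B_l,C_l,D_l,E_6,E_7,E_8,F_4,G_2$, the pair $(h/2,\ell)$ equals
\[
(l,l-2),\quad(l,l),\quad(l-1,l-3),\quad(6,2),\quad(9,3),\quad(15,5),\quad(6,2),\quad(3,1),
\]
where $B_2$ is counted as $C_2$. In each case $c_0=4$.

Let $\RR=A_l$ with $l\ge2$. On $F_{\{0,1\}}$ we have $v_2-v_h=2\pi\ri$, so $\re^{\chi_0-\chi_1}=(-1)^k\ri^h$. Hence $c_0=-c_1\re^{\chi_0-\chi_1}=4$. Finally, for $A_1$ we have $Y_1=-2\cos\frac12a_0$, which gives $c_0=4$ directly.
\end{proof}

We have $\sum_{j=0}^l\chi_j=0$. By \eqref{eq:face} and Lemma~\ref{lem:signs}, $\Theta_{D_S}$ therefore equals the right-hand side of \eqref{eq:main} times a constant $C'$ which does not depend on $S$. We find $C'$ on a single stratum.

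\begin{lem}\label{lem:norm}
Let $D=D_{S_k}$. Then $\Theta_D(-s\omega_k,s)\to1$ as $s\to-\infty$.
\end{lem}

\begin{proof}
For $j\le l$ we have
\[
\gamma^{kj}=\re^{(d_k+d_j)s}\sum_{\mu\in\cW\omega_k}\sum_{\mu'\in\cW\omega_j}\big(d_j-(\mu,\mu')\big)\,\re^{(\mu+\mu')(x)} .
\]
Here $(\mu',\omega_k)\le d_j$, and $(\mu,\omega_k)<d_k$ unless $\mu=\omega_k$. Put $x=x^0-s\omega_k$ and let $s\to-\infty$. Only the terms with $\mu=\omega_k$ and $(\mu',\omega_k)=d_j$ can survive, and their coefficients vanish. So $\gamma^{kj}\to0$. In the same limit, $y_1,\dots,y_l$ tend to algebraically independent functions of $x^0$ \cite[\S1, Main Lemma]{DZ}. The polynomial $\gamma^{kj}$ is therefore divisible by $\re^s$, and so is $\eta^{kj}$. Moreover $\gamma^{k,l+1}=y_k$, so $\eta^{k,l+1}=1$. Regarding the $\eta_{ij}$ as polynomials in $y_1,\dots,y_l,\re^s$, we conclude that
\[
\eta(\partial/\partial y_{l+1},\,\cdot\,)=dy_k\qquad\text{at }\re^s=0 .
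\]

Parametrise $D$ by $x=(t-s)\omega_k$. In the coordinates $(t,s)$ we have $\gamma_D=-d_k\,dt^2+2d_k\,dt\,ds$, so $\det\gamma_D=-d_k^2$. Let $t=0$ and $s\to-\infty$. For $j\le l$, the functions $y_j$ and $\partial_ty_j$ converge and $\partial_sy_j\to0$, while $\partial_ty_k\to d_k$. Hence $\eta_D(\partial_s,\partial_s)\to0$ and $\eta_D(\partial_s,\partial_t)\to d_k$, and $\eta_D(\partial_t,\partial_t)$ stays bounded. So $\det\eta_D\to-d_k^2$.
\end{proof}

Take $S=S_k$. By Lemma~\ref{lem:exp}(3) and analytic continuation, $\Theta_D$ is $C'$ times the right-hand side of \eqref{eq:linear}. The complement of $S$ is $\{0,k\}$, and $\ell_0=\ell_k=0$. Along the ray of Lemma~\ref{lem:norm} we have $\se_\nu\sim\re^{\nu(x)/2}$, so $\Theta_D\sim C'\re^{\kappa s}$ for some real $\kappa$. The lemma forces $\kappa=0$ and $C'=1$. This completes the proof of the following.

\begin{cor}
Theorem~\ref{thm:A} and Corollary~\ref{cor:int} hold for every $\RR$ and every $S$.
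\end{cor}

\section{Further cases}\label{sec:further}

\subsection{Non-canonical markings}

Dubrovin--Strachan--Zhang--Zuo \cite{DSZZ} attach Frobenius manifolds to the other nodes in types $B$, $C$ and $D$, and show that those of types $B$ and $D$ are isomorphic to ones of type $C$. The latter depend on integers $1\le k<l$ and $0\le m\le l-k$, and are described by
\[
\gamma=-\sum_{j=1}^ldv_j^2+k\,ds^2,\qquad \lambda(u)=\re^{ks}\,\frac{\prod_{j=1}^l(u+2\cosh v_j)}{(u+2)^m(u-2)^{l-k-m}},\qquad e(\lambda)=1 .
\]
The manifold $\cM_{k,m}$ is the open part of the orbit space of type $C_l$ on which the numerator and denominator of $\lambda$ are coprime. Its superpotential is $\lambda(-2\cos2\varphi)$ \cite[Main Theorems~1 and~2]{DSZZ}. Thus the eigenvalues of $U$ are the values of $\lambda$ at the $l+1$ roots of the polynomial
\[
Q=k^{-1}(u^2-4)\prod_{j=1}^l(u+2\cosh v_j)\cdot\lambda'/\lambda .
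\]

Let $D$ be a stratum of dimension $N$ whose image meets $\cM_{k,m}$. On $D$ write $\lambda=\re^{ks}\prod_{a=0}^N(u+\xi_a)^{m_a}$, where $\xi_0=2$, $\xi_1=-2$, and $\xi_2,\dots,\xi_N$ are the distinct non-constant functions among the $2\cosh v_j$. The next formula makes the calculation of \cite[\S2.2]{BvG} exact for these markings.

\begin{prop}
With the convention $0^0=1$,
\[
\Theta_D=k^{-k}\,\re^{Nks}\prod_{a=0}^N\Big(m_a\prod_{b\ne a}(\xi_a-\xi_b)\Big)^{m_a}.
\]
\end{prop}

\begin{proof}
Since $\sum_am_a=k$, the polynomial $Q_D=k^{-1}\prod_a(u+\xi_a)\cdot\lambda'/\lambda$ is monic of degree $N$. It divides $Q$, and the roots of $Q/Q_D$ are zeros of $\lambda$. By Lemma~\ref{lem:mult} and Proposition~\ref{prop:local}, at a generic point of $D$ we have $\Theta_D=\prod_q\lambda(q)$, where $q$ runs over the roots of $Q_D$. The formula now follows from
\[
\prod_q(q+\xi_a)=(-1)^NQ_D(-\xi_a)=\frac{m_a}k\prod_{b\ne a}(\xi_a-\xi_b).\qedhere
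\]
\end{proof}

\subsection{Elliptic Weyl groups}

Let $\RR\in\{B_3,D_4,E_6,E_7,E_8,F_4,G_2\}$, so that the elliptic root system $\RR^{(1,1)}$ has codimension one. Its Weyl group acts on $\Omega=\{(x,t,\tau)\in\fh\times\bbC^2:\operatorname{Im}\tau>0\}$ by isometries of $\gamma=(dx,dx)-2\,dt\,d\tau$. It is generated by the reflections in the mirrors $\beta(x)=n+n'\tau$, with $n,n'\in\bbZ$. For $q\in Q^\vee$ it contains the maps
\begin{equation}\label{eq:heis}
(x,t,\tau)\mapsto(x+q,t,\tau),\qquad (x,t,\tau)\mapsto\big(x+\tau q,\ t+(q,x)+\tfrac12(q,q)\tau,\ \tau\big).
\end{equation}
We use the following results of Saito and Satake \cite[\S\S2.3, 3.1, 3.2]{Sat}. The action is properly discontinuous, it is free off the mirrors, and the quotient is smooth. The quotient carries a Frobenius structure with intersection form $\gamma^{-1}$, in which $E$ is an imaginary constant times $\partial_t$ and $\mathcal L_E\eta=\eta$.

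By the Chevalley--Shephard--Todd theorem the stabilisers are generated by reflections, so the quotient map is a Coxeter chart. Let $\vartheta(\,\cdot\,;\tau)$ be the odd Jacobi theta function, with simple zeros on $\bbZ+\tau\bbZ$.

\begin{prop}
Let $S\subset\{1,\dots,l\}$ and $D=\{\alpha_j(x)=0,\ j\in S\}\subset\Omega$. With the exponents $n_\nu$ of Corollary~\ref{cor:int},
\[
\Theta_D=c_D(\tau)\,\re^{2\pi\ri\kappa t}\prod_\nu\vartheta\big(\nu(x);\tau\big)^{n_\nu}
\]
for a real number $\kappa$ and a nowhere vanishing holomorphic function $c_D$.
\end{prop}

\begin{proof}
We have $E(\Theta_D)=\dim D\cdot\Theta_D$. By Theorem~\ref{thm:divisor} and the calculation in Lemma~\ref{lem:exp}(2), the formula holds with a nowhere vanishing holomorphic function $g(x,\tau)$ in place of $c_D$. The function $\Theta_D$ is invariant under \eqref{eq:heis} for $q\in Q^\vee\cap\RR_S^\perp$. So, for fixed $\tau$, there is a real symmetric form $B$ such that
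\[
g(x+q)=\pm g(x),\qquad g(x+\tau q)=\pm\re^{2\pi\ri B(q,x)+\pi\ri B(q,q)\tau}g(x).
\]
The second derivatives of $\log g$ are holomorphic on a compact torus, hence constant. The first relation then shows that $g$ is a multiple of $\re^{2\pi\ri\mu(x)}$ with $\mu$ real. The second gives $B=0$ and $\re^{2\pi\ri\tau\mu(q)}=\pm1$, so $\mu=0$.
\end{proof}

We have not determined the function $c_D(\tau)$.

\end{document}
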